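\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Arf}{\operatorname{Arf}}
\newcommand{\ks}{\operatorname{ks}}
\newcommand{\Tr}{\operatorname{Tr}}

\title{A short proof of the simple slicing criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a knot whose $d$-fold branched cover is a homology sphere, Conway, Orson and Pencovitch determined which classes of divisibility $d$ in a simply-connected $4$-manifold are represented by a locally flat slice disc whose complement has cyclic fundamental group. This paper gives a short proof of their theorem. In place of the Lee--Wilczy\'nski splitting theorem, we prove a lifting theorem for hyperbolic pairs, using the Hasse--Minkowski theorem and the Chinese remainder theorem.
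\end{abstract}

\maketitle

\section{Introduction}

Let $N$ be a simply-connected $4$-manifold with boundary $S^3$. A locally flat slice disc $D\subset N$ for a knot $K\subset S^3$ is \emph{simple} if $\pi_1(N\setminus D)$ is abelian. This group is then $\Z$ if $D$ is nullhomologous, and $\Z_d$ if $[D]$ is nonzero of divisibility $d$. Existence in the first case was settled by Freedman for $N=D^4$~\cite{Freedman,FQ}, and by Conway, Piccirillo and Powell in general~\cite{CPP}. The second case was studied by Conway, Orson and Pencovitch~\cite{COP}, building on work of Lee and Wilczy\'nski on closed surfaces~\cite{LW90,LW93,LW97}; see also Hambleton and Kreck~\cite{HK}. Pencovitch has since extended the method of~\cite{COP} to positive genus~\cite{Pencovitch}. The purpose of this article is to give a simpler proof of the main theorem of~\cite{COP}.

\subsection{The simple slicing criterion}

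We identify $H_2(N,\partial N)$ with $H_2(N)$. A class $x$ is called \emph{characteristic} if $x\cdot u\equiv u\cdot u \bmod 2$ for all $u$, and \emph{ordinary} if not. We write $\ks$ for the Kirby--Siebenmann invariant, $\sigma_K$ for the Levine--Tristram signature, and $\Sigma_d(K)$ for the $d$-fold cyclic branched cover.

\begin{theorem}[{Conway--Orson--Pencovitch~\cite[Theorem 1.1]{COP}}]
\label{thm:Main}
Suppose that $N$ is a compact, oriented, simply-connected $4$-manifold with $\partial N=S^3$, that $x\in H_2(N,\partial N)$ is nonzero and has divisibility $d$, and that the knot $K\subset S^3$ satisfies $H_1(\Sigma_d(K))=0$. Then $x$ is represented by a simple disc with boundary $K$ if and only if both of the following hold.
\begin{enumerate}
\item\label{item:Arf} If $x$ is characteristic, then $\Arf(K)+\ks(N)+\frac18(\sigma(N)-x\cdot x)\equiv 0 \bmod 2$.
\item\label{item:Signature} For every $0\le j<d$,
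\[
b_2(N)\ \geq\ \Big|\sigma(N)-\frac{2j(d-j)}{d^2}\,x\cdot x+\sigma_K(e^{2\pi ij/d})\Big|.
\]
\end{enumerate}
\end{theorem}

\subsection{Comparison with the original proof}

Like~\cite{COP}, we follow the plan of Lee and Wilczy\'nski: find a disc after adding copies of $S^2\times S^2$, then remove these summands away from the disc. The simplifications are as follows.

\subsubsection*{The algebra}
In~\cite{COP}, the summands are removed by quoting the splitting theorem of~\cite[Theorem 6.1]{LW93} and~\cite[Theorem 3.1]{LW97}. All that is needed is to lift one hyperbolic pair from $\Z$ to $\Z[\Z_d]$, and we prove directly that this is possible (Theorem~\ref{thm:Lifting}). The point is that, given a rational isotropic vector $w$ of a hermitian form $\lambda$, the isotropic vectors $e$ with $\lambda(e,w)=1$ are parametrised by an affine space. Local solutions can therefore be patched by the Chinese remainder theorem.

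\subsubsection*{The branched cover}
Sections 4--6 and both appendices of~\cite{COP} verify hypotheses of the splitting theorem. They use projectivity in the closed case, the $K$-theory of the Rim square, Jacobinski cancellation, transfers, and a relative version of a fixed point theorem of Bredon and Edmonds. None of these is needed here. Projectivity follows by taking chains relative to the branch set, and freeness plays no role. Evenness is required only for two spheres in the disc exterior, where it follows from Wall's self-intersection formula.

\subsubsection*{The stable disc}
We perform surgery on the surface and the $4$-manifold simultaneously, and record only the intersection form, the class of the surface, and $\ks$. Immersed discs and spheres then suffice, so we need neither the stable Whitney trick nor an embedding theorem at this stage.

\begin{remark}
Besides foundational material, we quote Rochlin's congruence, the signature formulas of Rochlin and Viro, and Freedman's embedding and classification theorems. All of these are also used in~\cite{COP}. From number theory we quote two classical isotropy criteria (Theorem~\ref{thm:Isotropy}). No result of~\cite{COP,LW90,LW93,LW97} is assumed.

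Several ideas are borrowed. The statement of Theorem~\ref{thm:Lifting} is essentially the case of one hyperbolic plane in Lee and Wilczy\'nski's theorem. Local-to-global arguments are standard for such questions, and we claim only the particular proof given here, which we have not compared with theirs. The moves on discs in Section~\ref{sec:Stable} are those of Freedman and Kirby~\cite{FK}. The chain complex argument in Proposition~\ref{prop:Projective} is Wall's~\cite[Lemma 2.3]{Wall}. The element $g$ in Section~\ref{sub:Patching} comes from the usual proof that the Swan modules of a cyclic group are free~\cite{Swan}.
\end{remark}

\subsection*{Organisation}
Section~\ref{sec:Stable} constructs the stable disc. Section~\ref{sec:Lifting}, which is purely algebraic, proves the lifting theorem. Section~\ref{sec:Cover} checks its hypotheses for the branched cover, and Section~\ref{sec:Proof} deduces Theorem~\ref{thm:Main}.

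\subsection*{Conventions}
Manifolds are topological, compact, connected and oriented, and embeddings are locally flat. We use normal bundles, transversality, generic immersions and the basic properties of $\ks$ as in~\cite{FQ,FNOP}. Modules are finitely generated, and hermitian forms are linear in the first variable. The cyclic group of order $d$ is $\Z_d$, while the $p$-adic integers are $\widehat{\Z}_p$. The hyperbolic plane over $\Z$ is denoted by $H$.

\section{Stable embedding}
\label{sec:Stable}

Fix $N$, $x$ and $K$ as in Theorem~\ref{thm:Main}. This section shows that condition~\eqref{item:Arf} yields a simple disc in a manifold with the algebraic topology of $N\#^k(S^2\times S^2)$.

\begin{definition}
A \emph{$k$-model} $(M,F)$ consists of a simply-connected $4$-manifold $M$ with $\partial M=S^3$ and a properly embedded surface $F\subset M$ with $\partial F=K$, such that $\ks(M)=\ks(N)$ and there is an isometry
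\[
H_2(M)\cong H_2(N)\oplus H^{\oplus k}
\]
taking $[F]$ to $x\oplus 0$.
\end{definition}

In a model, $\sigma(M)=\sigma(N)$, and $[F]$ has the same square, divisibility and type as $x$. To obtain a $0$-model, represent $x$ by a closed surface in $N$ and tube it to a pushed-in Seifert surface for $K$.

\subsection{Surgery on a model}

Let $(M,F)$ be a model, and let $\gamma$ be an embedded circle in the interior of $M$ that either lies in $F$ or is disjoint from $F$. It bounds an immersed disc $\Delta$ in general position, which we take to be normal to $F$ along $\gamma$ if $\gamma\subset F$. Write $\Delta\cdot F$ for the signed count of interior intersections. If $\gamma\subset F$, write $W(\Delta)$ for the Euler number of the normal bundle of $\Delta$, relative to the normal vector field of $\gamma$ in $F$.

We use the following form of Rochlin's congruence. See~\cite{FK,Matsumoto} for the closed case, and~\cite[Section 2 and Theorem 4]{Klug} for this version.

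\begin{theorem}[Rochlin's congruence]
\label{thm:Rochlin}
If $[F]$ is characteristic, then $\gamma\mapsto \Delta\cdot F+W(\Delta) \bmod 2$ defines a quadratic refinement $q_F$ of the intersection form on $H_1(F;\Z_2)$, and
\[
\Arf(q_F)\equiv \Arf(K)+\ks(M)+\tfrac18\big(\sigma(M)-[F]\cdot[F]\big) \mod 2.
\]
\end{theorem}

The next lemma serves both to lower the genus and to abelianise the group.

\begin{lemma}
\label{lem:Surgery}
Let $(M,F)$ be a $k$-model, and let $\gamma$ and $\Delta$ be as above with $\Delta\cdot F=0$. If $\gamma\subset F$, assume also that $\gamma$ is nonseparating and that $W(\Delta)$ is even. Then surgery on $M$ along $\gamma$, suitably framed, gives a $(k+1)$-model $(M',F')$. Here $F'$ is the result of surgery on $F$ along $\gamma$ if $\gamma\subset F$, and $F'=F$ otherwise.
\end{lemma}

\begin{proof}
Fix orthogonal unit vectors $n_1,n_2\in S^2$. Choose a tubular neighbourhood $S^1\times D^3$ of $\gamma$ that meets $\Delta$ in the collar $S^1\times[0,1]n_2$. If $\gamma\subset F$, choose it to meet $F$ in the annulus $S^1\times[-1,1]n_1$. Otherwise, choose it to miss $F$, and so that $n_1$ extends to a nowhere zero normal vector field on $\Delta$. Form $(M',F')$ by replacing $S^1\times D^3$ with $D^2\times S^2$, and the annulus, if present, with $D^2\times\{\pm n_1\}$. Then $M'$ is simply-connected, and $\ks(M')=\ks(M)$ by bordism invariance.

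Let $f\in H_2(M')$ be the class of $\{0\}\times S^2$. This sphere misses $F'$ or meets it in two points of opposite sign. Let $s$ be the class of the immersed sphere obtained from $\Delta$ by replacing its collar with $D^2\times\{n_2\}$. The normal Euler number of this sphere is $W(\Delta)$ or $0$. Hence, with suitable orientations,
\[
f\cdot f=0,\qquad s\cdot f=1,\qquad s\cdot s\in 2\Z,\qquad f\cdot[F']=0,\qquad s\cdot [F']=\Delta\cdot F=0.
\]
So $f$ and $s$ span a copy of $H$ orthogonal to $[F']$, and $H_2(M')=H^\perp\oplus H$.

Let $M_0$ be the exterior of $\gamma$. The exact sequences of $(M',M_0)$ and $(M,M_0)$ give $H_2(M_0)=f^\perp$ and $H_2(M)=H_2(M_0)/\langle f\rangle$. We obtain an isometry $H^\perp\cong f^\perp/\langle f\rangle\cong H_2(M)$. It takes $[F']$ to $[F]$, because the forms are nonsingular and the two surfaces have the same intersection number with every class in $H_2(M_0)$.
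\end{proof}

\subsection{The stable disc}

Suppose that $(M,D)$ is a model in which $D$ is a disc, with exterior $X$. The exact sequence of $(M,X)$ reads
\begin{equation}
\label{eq:Exterior}
H_2(X)\to H_2(M)\xrightarrow{\ \cdot[D]\ }\Z\to H_1(X)\to 0.
\end{equation}
The map to $\Z$ has image $d\Z$, so $H_1(X)\cong\Z_d$, generated by a meridian.

\begin{proposition}
\label{prop:Stable}
If condition~\eqref{item:Arf} of Theorem~\ref{thm:Main} holds, then for some $k\ge0$ there is a $k$-model whose surface is a simple disc.
\end{proposition}

\begin{proof}
Let $(M,F)$ be a model of positive genus. We first find a nonseparating $\gamma\subset F$ and a disc $\Delta$ with $\Delta\cdot F+W(\Delta)$ even. If $x$ is characteristic, then $\Arf(q_F)=0$ by Theorem~\ref{thm:Rochlin}. So $q_F$ vanishes on some nonzero class, and we let $\gamma$ represent it. If $x$ is ordinary, take any nonseparating $\gamma$. There is an immersed sphere whose class $u$ has $u\cdot[F]+u\cdot u$ odd, and tubing $\Delta$ into it changes the parity of $\Delta\cdot F+W(\Delta)$.

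A boundary twist~\cite[Section 1.3]{FQ} changes $\Delta\cdot F$ by $\pm1$, with the sign of our choice, and also changes $W(\Delta)$ by $\pm1$. We may thus arrange that $\Delta\cdot F=0$ and $W(\Delta)$ is even. Lemma~\ref{lem:Surgery} gives a model of smaller genus. By induction we reach a model $(M,D)$ with $D$ a disc.

The group $\pi_1(X)$ is finitely generated, so its commutator subgroup is normally generated by finitely many elements. Represent one of them by a circle $\gamma\subset X$. By~\eqref{eq:Exterior}, a disc $\Delta$ bounded by $\gamma$ has $\Delta\cdot D\in d\Z$, so tubing into an immersed sphere makes $\Delta\cdot D=0$. Lemma~\ref{lem:Surgery} gives a model with disc group $\pi_1(X)/\langle\!\langle\gamma\rangle\!\rangle$. After finitely many such surgeries the disc is simple.
\end{proof}

\section{Lifting hyperbolic pairs}
\label{sec:Lifting}

The goal of this section is to prove the algebraic result that will allow us to destabilise.

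\begin{notation}
Let $\Lambda=\Z[t]/(t^d-1)$, with involution $\overline t=t^{-1}$, augmentation $\varepsilon\colon\Lambda\to\Z$ and augmentation ideal $I=(1-t)$. Set $\Tr(r)=r+\overline r$.

Let $\lambda$ be a nonsingular hermitian form on a projective $\Lambda$-module $P$. For a $d$-th root of unity $\omega$, the substitution $t=\omega$ gives a complex hermitian form $\lambda_\omega$ on $P\otimes_\Lambda\C$. A vector $v$ is \emph{isotropic} if $\lambda(v,v)=0$. Isotropic vectors $e,f$ with $\lambda(e,f)=1$ form a \emph{hyperbolic pair}. A vector $v$ is \emph{unimodular} if the ideal $\lambda(v,P)$ is all of $\Lambda$. Note that $\lambda(v,P)$ lies in a maximal ideal $\m$ exactly when $v\in\m P$. We use the same terms after extending scalars.
\end{notation}

\begin{theorem}[The lifting theorem]
\label{thm:Lifting}
Suppose that $P$ has constant rank at least $3$ and that every $\lambda_\omega$ is indefinite. If $a,b\in P$ satisfy
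\[
\lambda(a,a)\in\Tr(I),\qquad \lambda(b,b)\in\Tr(I),\qquad \lambda(a,b)\in 1+I,
\]
then there is a hyperbolic pair $e,f$ with $e\in a+IP$ and $f\in b+IP$.
\end{theorem}

For $d=1$ there is nothing to prove, so assume that $d>1$. The hypotheses depend only on the cosets $a+IP$ and $b+IP$, since
\begin{equation}
\label{eq:Coset}
\lambda\big(v+(1-t)u,\,v+(1-t)u\big)=\lambda(v,v)+\Tr\big((1-t)(\lambda(u,v)+\lambda(u,u))\big).
\end{equation}
We also record the usual way to complete an isotropic vector $e$ to a hyperbolic pair:
\begin{equation}
\label{eq:Complete}
\text{if $\lambda(v,e)=1$ and $\lambda(v,v)=\Tr(s)$, then $e,\ v-se$ is a hyperbolic pair.}
\end{equation}
The real task is thus to find a unimodular isotropic vector in $a+IP$. We do this first at each prime, then move the local solutions into one rational affine hyperplane, and finally patch them together.

\subsection{Local solutions}

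For a prime $p$, set $\Lambda_p=\Lambda\otimes\widehat\Z_p$ and $P_p=P\otimes\widehat\Z_p$. The ring $\Lambda_p$ is a product of complete local rings, one for each maximal ideal of $\Lambda$ containing $p$. A \emph{block} is either a factor preserved by the involution, or the product of two factors interchanged by it. The module $P_p$ is the orthogonal sum of the free modules $P_R=P\otimes_\Lambda R$, as $R$ ranges over the blocks.

The \emph{principal block} is the one belonging to $(p,t-1)$. In any other block $R$, the element $1-t$ is a unit. Consequently $IR=R$, and every $c\in R$ with $c=\overline c$ satisfies $c=\Tr(c/(1-t))$. In particular, by~\eqref{eq:Complete}, every unimodular isotropic vector over a nonprincipal block belongs to a hyperbolic pair.

\begin{lemma}
\label{lem:Local}
For every prime $p$, the coset $a+IP_p$ contains a unimodular isotropic vector.
\end{lemma}

\begin{proof}
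We work in one block $R$, with Jacobson radical $J$. We claim that there are $u\in a+IP_R$ and $v\in P_R$ with
\[
\lambda(u,v)\in 1+J,\qquad \lambda(u,u)=\Tr(r),\qquad\lambda(v,v)=\Tr(s),\qquad\text{where } r,s\in J\cap IR.
\]
In the principal block, take $u=a$ and $v=b$. In any other block, take lifts of a hyperbolic pair in $P_R/JP_R$. To see that such a pair exists, note that the form on $P_R/JP_R$ is of one of three kinds. It is symmetric over a finite field in which $t=-1\neq1$, or hermitian over a finite field with nontrivial involution, or given by the pairing of a vector space with its dual. In each case, a nonsingular form of rank at least $3$ contains a hyperbolic pair. This proves the claim.

Rescale $v$ so that $\lambda(u,v)=1$. For $y\in R$, we then have
\[
\lambda(u+yv,u+yv)=\Tr(r+y+sy\overline y).
\]
The map $y\mapsto -r-sy\overline y$ is a $J$-adic contraction of $R$ with values in $IR$. For its fixed point $y$, the vector $u+yv$ is isotropic and lies in $a+IP_R$. It is unimodular since $\lambda(u+yv,v)\in 1+J$.
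\end{proof}

\subsection{A common hyperplane}

We need two classical facts. For the first see~\cite[63:19 and 66:1]{OMeara}, and for the second see~\cite[Chapter V, Theorem 3]{Serre}.

\begin{theorem}
\label{thm:Isotropy}
A nondegenerate quadratic form in at least five variables over a number field has a nontrivial zero if it is indefinite at every real place. An indefinite unimodular symmetric form over $\Z$, of any rank, has a nontrivial zero.
\end{theorem}

Call a maximal ideal of $\Lambda$ \emph{exceptional} if $d$ is even and the ideal is $(p,t+1)$ for a prime $p\nmid d$. These ideals will turn out to be principal, so we can afford to ignore them for now.

\begin{lemma}
\label{lem:Hyperplane}
After changing $a$ within $a+IP$, there is an isotropic $w\in P\otimes\Q$ with $\lambda(a,w)=1$ and the following property. For every prime $p$, there is an isotropic $e_p\in a+IP_p$ such that $\lambda(e_p,w)=1$, and $e_p\notin\m P_p$ for every nonexceptional maximal ideal $\m$ containing $p$.
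\end{lemma}

\begin{proof}
For each $p\mid d$, choose $e_p$ by Lemma~\ref{lem:Local}.

\smallskip
\noindent\emph{Step 1: the choice of $w$.}
We find an isotropic $w$ such that $\lambda(e_p,w)$ is invertible in $\Lambda_p[1/p]$ for all $p\mid d$. The splitting $\Lambda\otimes\Q=\prod_{n\mid d}\Q(\zeta_n)$ gives an orthogonal splitting $P\otimes \Q=\bigoplus_{n\mid d} V_n$, and we choose the components $w_n$ separately. Let $w_1$ be the component of $b$. It is isotropic, and this choice ensures that $\varepsilon\lambda(v,w)=1$ for all $v\in a+IP_p$.

For $n>1$, regard $v\mapsto\lambda(v,v)$ as a quadratic form on $V_n$ over $\Q(\zeta_n+\zeta_n^{-1})$. It is nondegenerate and indefinite at every real place. For $n>2$ it has at least six variables, and for $n=2$ it comes from the unimodular lattice $P/(t+1)P$. By Theorem~\ref{thm:Isotropy}, it has a nontrivial zero. In suitable coordinates it is therefore $y_1y_2-q(z)$, where $q\ne0$ as there are at least three variables. A nonzero linear form, evaluated on the zeros $(1,q(z),z)$, is a nonzero polynomial in $z$. Hence the zeros are not contained in any finite union of proper subspaces.

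For each $p\mid d$ and each field factor of $\Q(\zeta_n)\otimes\Q_p$, the $v\in V_n$ for which $\lambda(e_p,v)$ vanishes in that factor form a subspace. It is proper because $e_p$ is unimodular. Take $w_n$ to be a zero outside these finitely many subspaces.

\smallskip
\noindent\emph{Step 2: the primes dividing $d$.}
By the Chinese remainder theorem, $a+IP$ is dense in $\prod_{p\mid d}(a+IP_p)$. Move $a$ so close to each $e_p$ that
\[
c_p:=\lambda(a,w)/\lambda(e_p,w)\in 1+p\Lambda_p.
\]
Then $c_p$ is a unit with $\varepsilon(c_p)=1$, so we may replace $e_p$ by $c_pe_p$. Now $\lambda(e_p,w)=\lambda(a,w)$ for all $p\mid d$, and in particular $\lambda(a,w)$ is invertible in $\Lambda\otimes\Q$. Rescale $w$ to make this common value $1$.

\smallskip
\noindent\emph{Step 3: the remaining primes.}
If $p\nmid d$, then $t^d-1$ is separable modulo $p$, so each local factor of $\Lambda_p$ is a discrete valuation ring with uniformiser $p$. We define $e_p$ one block at a time. In the principal block $t=1$, and we take $e_p=a$.

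Let $R$ be another block, so that the condition $e_p\in a+IP_R$ is vacuous. As $\lambda(a,w)=1$, the vector $w$ is nonzero over each factor of $R[1/p]$. So there is an $\alpha\in R[1/p]^\times$ for which $w'=\overline\alpha w$ is a unimodular vector of $P_R$. Complete it to a hyperbolic pair $u,w'$. As the rank is at least $3$, there is a unimodular $y$ orthogonal to both.

We have $\alpha=\lambda(a,w')\in R$. Write $\alpha=p^i\beta$ with $i\geq 0$ and $\beta\in R\setminus pR$. If $\beta$ is a unit, set $\eta=0$. If not, then $R$ has two factors and $\beta$ is a unit in exactly one of them; let $\eta$ be the idempotent of the other. In both cases $\eta\overline\eta=0$. Define
\[
e_p=\beta\big(p^iu+(t-t^{-1})w'\big)+\eta y.
\]
This vector is isotropic because $\Tr(t-t^{-1})=0$. It satisfies $\lambda(e_p,w')=\alpha$, that is, $\lambda(e_p,w)=1$. Over each local factor of $R$, the coefficient of $w'$ or of $y$ is a unit, unless $t^2=1$ in the residue field. In that case $t=-1\neq 1$ there, so $d$ is even and the maximal ideal is exceptional.
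\end{proof}

\subsection{Proof of the lifting theorem}
\label{sub:Patching}

\begin{proof}[Proof of Theorem~\ref{thm:Lifting}]
Take $a$, $w$ and the $e_p$ as in Lemma~\ref{lem:Hyperplane}, and choose an integer $m\geq1$ with $mw\in 2P$. Consider the finitely generated free abelian group
\[
L=\{v\in IP\mid \lambda(v,w)=0\}.
\]
Since $\widehat\Z_p$ is flat over $\Z$, we have $e_p-a\in L\otimes\widehat\Z_p$. By the Chinese remainder theorem, there is a $v\in a+L$ with $v\equiv e_p \bmod m^2P_p$ for all $p\mid m$. Then $\lambda(v,w)=1$ and $\lambda(v,v)\in m^2\Lambda\cap I=m^2I$. It follows that
\[
e:=v-\tfrac12\lambda(v,v)\,w
\]
is isotropic and lies in $v+mIP\subset a+IP$. The ideal $\lambda(e,P)$ contains $\lambda(e,mw)=m$, and $e\equiv e_p\bmod pP_p$ for all $p\mid m$. So this ideal has finite index, and every maximal ideal containing it is exceptional.

Suppose that $\m=(p,t+1)$ is such a maximal ideal. Then $p$ is odd, and
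\[
g:=1-t+t^2-\dots+t^{p-1}
\]
has $\varepsilon(g)=1$. Modulo $g$ we have $(-t)^p=1=(-t)^d$, whence $t=-1$. As $g(-1)=p$, we conclude that $\m=(g)$. Thus $e=ge'$ for some $e'\in P$, and $e'\in a+IP$ since $g\in 1+I$. Multiplication by $g$ on $\Lambda$ has determinant $\pm p$. Hence $e'$ is isotropic, and $\lambda(e',P)$ contains $\lambda(e,P)=g\lambda(e',P)$ with index $p$. Replace $e$ by $e'$. After finitely many such replacements, $e\in a+IP$ is isotropic and unimodular.

Finally, choose $u\in P$ with $\lambda(u,e)=1$, and set $b'=b+(1-\lambda(b,e))u$. Then $b'\in b+IP$ and $\lambda(b',e)=1$. By~\eqref{eq:Coset}, we have $\lambda(b',b')=\Tr(s)$ for some $s\in I$. By~\eqref{eq:Complete}, the vector $f=b'-se\in b+IP$ completes $e$ to a hyperbolic pair.
\end{proof}

\section{The form on the branched cover}
\label{sec:Cover}

This section establishes the properties of the branched cover that are needed to apply Theorem~\ref{thm:Lifting}.

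\begin{notation}
\label{not:Cover}
Let $(M,D)$ be a $k$-model in which $D$ is a simple disc, with exterior $X$. By~\eqref{eq:Exterior}, the group $\pi_1(X)\cong\Z_d$ is generated by a meridian $t$. The $d$-fold branched cover is $\Sigma=\widetilde X\cup (D\times D^2)$, where $\widetilde X$ is the universal cover. It is simply-connected and has boundary $\Sigma_d(K)$. Set
\[
P=H_2(\Sigma),\qquad \lambda(u,v)=\sum_{i=0}^{d-1}(u\cdot t^iv)\,t^i\in\Lambda.
\]
\end{notation}

\subsection{The projectivity condition}

\begin{proposition}
\label{prop:Projective}
The module $P$ is projective of constant rank $b_2(N)+2k$, and $\lambda$ is nonsingular.
\end{proposition}

\begin{proof}
Taking the coefficient of $1$ gives a natural isomorphism $\Hom_\Lambda(-,\Lambda)\cong\Hom_\Z(-,\Z)$. It identifies the adjoint of $\lambda$ with that of the intersection form of $\Sigma$. The latter is nonsingular because $H_1(\Sigma_d(K))=0$.

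The pair $(X,D\times S^1)$ has the homotopy type of a finite CW pair. Its cellular chain complex $C$ with $\Lambda$-coefficients is finite and free. By excision, $C$ and its dual compute the homology and cohomology of $(\Sigma,D\times D^2)$, that is, the reduced homology and cohomology of $\Sigma$. Both are concentrated in degree $2$, since $\Sigma$ is simply-connected with nonempty connected boundary.

As $C$ is exact below degree $2$, it splits from the bottom up, and the $2$-cycles are a summand of $C_2$. As the dual complex is exact above degree $2$, it splits from the top down, and the $2$-boundaries are also a summand of $C_2$. So $P=H_2(C)$ is projective, and $C$ is chain equivalent to $P$ placed in degree $2$. The rank of $P$ at every prime ideal is therefore $\chi(X,D\times S^1)=\chi(M)-1=b_2(N)+2k$.
\end{proof}

\subsection{The signature condition}

The next computation is classical; compare~\cite{Gilmer} and~\cite[Section 3.4]{COP}. We recall its derivation.

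\begin{proposition}
\label{prop:Signature}
For $0\le j<d$ and $\omega=e^{2\pi ij/d}$, the signature of $\lambda_\omega$ is
\[
\sigma(N)-\frac{2j(d-j)}{d^2}\,x\cdot x+\sigma_K(\omega).
\]
\end{proposition}

\begin{proof}
Define the \emph{$\omega$-signature} of a $4$-manifold with a $\Z_d$-action to be the signature of its hermitian intersection form on the $\omega$-eigenspace of $H_2(-;\C)$. The form $\lambda_\omega$ is $d$ times this form for $\Sigma$, so we must compute the $\omega$-signature of $\Sigma$.

Let $G\subset D^4$ be a pushed-in Seifert surface for $K$. By Viro~\cite{Viro}, the $d$-fold cover of $D^4$ branched along $G$ has $\omega$-signature $\sigma_K(\omega)$. By Rochlin~\cite{Rochlin}, a $d$-fold cyclic cover of a closed $4$-manifold $Y$, branched along a surface $S$, has $\omega$-signature $\sigma(Y)-2j(d-j)\,[S]\cdot [S]/d^2$. See also~\cite[Lemma 2.1]{CG}, and~\cite[Section 14B]{Wall} for the topological category. Apply this to $(Y,S)=(M,D)\cup-(D^4,G)$, for which $\sigma(Y)=\sigma(N)$ and $[S]\cdot[S]=x\cdot x$. Novikov additivity gives the result.
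\end{proof}

\subsection{The evenness condition}

The homology of $(\Sigma,\widetilde X)$ is a copy of $\Z$ in degree $2$, on which $t$ acts trivially. So $\pi_2(X)=H_2(\widetilde X)$ is the kernel of a $t$-invariant map $P\to\Z$, and
\begin{equation}
\label{eq:Sandwich}
IP\subset\pi_2(X)\subset P.
\end{equation}
The restriction of $\lambda$ to $\pi_2(X)$ is the equivariant intersection form of $X$. Let $h\colon P\to H_2(M)$ be induced by the branched covering. It is $t$-invariant, so $h(IP)=0$.

\begin{proposition}
\label{prop:Even}
Let $e_0,f_0\in H_2(M)$ be a hyperbolic pair orthogonal to $[D]$. Then there are $a,b\in\pi_2(X)$ with $h(a)=e_0$ and $h(b)=f_0$, such that $\lambda(a,a),\lambda(b,b)\in\Tr(I)$ and $\lambda(a,b)\in 1+I$.
\end{proposition}

\begin{proof}
By~\eqref{eq:Exterior}, both classes come from $H_2(X)$. Since $H_2(\Z_d)=0$, the Hurewicz map $\pi_2(X)\to H_2(X)$ is onto. So they are represented by generically immersed spheres $a,b$ in $X$. Augmenting an equivariant intersection number gives the ordinary one. Thus $\varepsilon\lambda(a,b)=1$ and $\varepsilon\lambda(a,a)=0$.

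Wall's formula~\cite[Theorem 5.2]{Wall} states that $\lambda(a,a)=\Tr(\mu)+\chi$, where $\mu\in\Lambda$ is the signed sum of the double point loops of $a$ and $\chi\in\Z$ is its normal Euler number. Augmenting gives $\chi=-2\varepsilon(\mu)$, so $\lambda(a,a)=\Tr(\mu-\varepsilon(\mu))\in\Tr(I)$. The same argument applies to $b$.
\end{proof}

\section{Proof of the main theorem}
\label{sec:Proof}

We first state the two theorems of Freedman that we need. For the first, see~\cite[Theorem 2.3]{PRT}. It applies because finite groups are good, and because in an oriented $4$-manifold the reduced self-intersection number of an isotropic class vanishes. For the second, see~\cite[Theorem 10.1]{FQ}.

\begin{theorem}[Freedman]
\label{thm:Freedman}
~
\begin{enumerate}
\item[(a)] Let $X$ be a $4$-manifold with finite fundamental group, and let $e,f\in\pi_2(X)$ be a hyperbolic pair for the equivariant intersection form. Then $X\cong X'\#(S^2\times S^2)$ for some $X'$, with the two sphere factors representing $e$ and $f$.
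\item[(b)] Every isometry between the intersection forms of closed simply-connected $4$-manifolds with equal Kirby--Siebenmann invariants is induced by an orientation-preserving homeomorphism.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Suppose that $K$ bounds a simple disc $D\subset N$ representing $x$, so that $(N,D)$ is a $0$-model. Condition~\eqref{item:Arf} follows from Theorem~\ref{thm:Rochlin}, since $H_1(D;\Z_2)=0$. Condition~\eqref{item:Signature} follows from Propositions~\ref{prop:Projective} and~\ref{prop:Signature}, since the absolute value of a signature is at most the rank.

Conversely, assume both conditions. By Proposition~\ref{prop:Stable}, there is a $k$-model $(M,D)$ with $D$ a simple disc. Choose one with $k$ minimal, adopt Notation~\ref{not:Cover}, and suppose that $k\geq1$.

Since $x\ne0$, the rank $b_2(N)+2k$ of $P$ is at least $3$. By condition~\eqref{item:Signature} and Proposition~\ref{prop:Signature}, the signature of each $\lambda_\omega$ has absolute value at most $b_2(N)$, so $\lambda_\omega$ is indefinite. Let $e_0,f_0$ be the standard basis of the last summand of $H_2(M)\cong H_2(N)\oplus H^{\oplus k}$, and lift it to $a,b\in\pi_2(X)$ by Proposition~\ref{prop:Even}. Theorem~\ref{thm:Lifting} gives a hyperbolic pair $e\in a+IP$ and $f\in b+IP$. These classes lie in $\pi_2(X)$ by~\eqref{eq:Sandwich}, and they satisfy $h(e)=e_0$ and $h(f)=f_0$.

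Use Theorem~\ref{thm:Freedman}(a) to write $X\cong X'\#(S^2\times S^2)$, and set $M'=X'\cup (D\times D^2)$. Then $M\cong M'\#(S^2\times S^2)$, so $M'$ is simply-connected and $\ks(M')=\ks(N)$. Moreover, $H_2(M')$ is the orthogonal complement of $\langle e_0,f_0\rangle$, namely $H_2(N)\oplus H^{\oplus(k-1)}$, and $D\subset M'$ represents $x\oplus0$. The disc is still simple because $\pi_1(X')\cong\pi_1(X)$. This contradicts the minimality of $k$.

Hence $k=0$. Cap off $M$ and $N$ with $4$-balls. By Theorem~\ref{thm:Freedman}(b), there is an orientation-preserving homeomorphism between the closed manifolds that takes $[D]$ to $x$. Any two orientation-preserving embeddings of a $4$-ball with locally flat boundary are ambiently isotopic, as a consequence of the annulus theorem~\cite{FQ,FNOP}. We may therefore assume that the homeomorphism is the identity on the caps. It restricts to a homeomorphism $M\to N$ that is the identity on $S^3$, and the image of $D$ is a simple disc in $N$ with boundary $K$ representing $x$.
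\end{proof}

\end{document}
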